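\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}

\title{Quasi-isometric simplicial triangulations\\ in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every complete Riemannian manifold of dimension at least three has a triangulation whose 1-skeleton, with all edges given length 1, is quasi-isometric to the manifold. No bound on the geometry or topology is assumed. The graph distance between any two vertices can even be made to differ from their Riemannian distance by less than 1, which is best possible. In particular, we settle a problem posed by Georgakopoulos and Vigolo.
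\end{abstract}

\section{Introduction}

The 1-skeleton $G$ of a triangulated Riemannian manifold $M$ carries two natural metrics. In the \emph{length metric} each edge keeps the length it has in $M$, and in the \emph{simplicial metric} $d_G$ each edge has length 1. One would like a triangulation for which both reflect the large-scale geometry of $M$. For the length metric on a complete surface this is always possible. Ntalampekos and Romney~\cite{NR} proved it with arbitrarily small additive error, and Georgakopoulos and Vigolo~\cite{GV} gave a more combinatorial construction. The triangles can be given arbitrarily small intrinsic diameter.

The simplicial metric is more demanding. A unit ball with complicated topology forces many vertices nearby, and all of them must be a bounded number of edges apart. The known results therefore make some assumption on $M$. Bowditch~\cite{Bow} constructed bi-Lipschitz triangulations of manifolds of bounded geometry. Strengthening results of Maillot~\cite{Mai}, Georgakopoulos and Vigolo~\cite{GV} treated the complete surfaces that have a \emph{uniform net}, or equivalently that are quasi-isometric to a graph of bounded degree. Davies~\cite{DavString} treated complete surfaces of bounded genus.

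Georgakopoulos and Vigolo~\cite[Question~5.4]{GV} asked whether their two theorems extend to higher dimensions. In particular, they asked whether the simplicial metric can be made quasi-isometric to $M$ whenever $M$ has a uniform net. We show that the answer is yes, and that the net is not needed.

\begin{theorem}\label{thm:main}
Every complete Riemannian manifold $M$ of dimension at least three has a triangulation, with 1-skeleton $G$, such that the inclusion $(G,d_G)\hookrightarrow M$ is a quasi-isometry.
\end{theorem}

The same statement is trivial in dimension one, and Davies~\cite{DavSurf} proved that it is false for surfaces. So it holds in every dimension except two. Our triangulations in fact have no multiplicative distortion, and their additive error is independent of the manifold and of its dimension. Write $d$ for the Riemannian distance.

\begin{theorem}\label{thm:sharp}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ and let $\epsilon>0$. Then $M$ has a triangulation whose 1-skeleton $G$ satisfies
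\[
d(u,v)-\epsilon\;<\;d_G(u,v)\;\le\;\lceil d(u,v)\rceil
\]
for all vertices $u,v$. Moreover, every point of $M$ is within distance $\epsilon$ of a vertex, every edge has length at most $1+\epsilon$, and every simplex has intrinsic diameter at most $2+\epsilon$.
\end{theorem}

Theorem~\ref{thm:main} is an immediate consequence. On vertices, the length metric lies between $d$ and $(1+\epsilon)d_G$, so it too is quasi-isometric to $M$. By rescaling $M$ we can make the intrinsic diameters as small as we like. Thus one triangulation extends both theorems of~\cite{GV}.

When $M$ has diameter at most 1, Theorem~\ref{thm:sharp} says that $G$ is a complete graph. Triangulations with this property are called \emph{neighbourly}. Walkup~\cite{Wal} proved that every closed 3-manifold has one; see also Sarkaria~\cite{Sar}. Swartz~\cite{Swa} extended this to higher dimensions. We use three ideas of Walkup and Swartz: removing repeated vertices from a tree of simplices, descending to a face whose link is a cycle through all the other vertices, and reordering that cycle. The use of disjoint tubes to prescribe distances in dimension at least three also appears in the work of Ferry and Okun~\cite{FO}.

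The main difficulty is to make a triangulation neighbourly in infinitely many overlapping regions at once. Completing one region creates vertices that all nearby regions must then reach, yet no edge may be much longer than 1. Lemma~\ref{lem:clique} resolves this by completing a region while leaving any number of separate channels, each of which reaches all of its vertices. We prove this lemma and Theorem~\ref{thm:sharp} in Section~\ref{sec:proof}. In Section~\ref{sec:remarks} we show that the additive error cannot be lowered and that the degrees cannot be bounded, even for metrics on $\R^n$ with a uniform net.

\section{Proof}\label{sec:proof}

We begin with definitions and some elementary operations on triangulations.

Riemannian manifolds are connected and have no boundary. A map $f\colon X\to Y$ of metric spaces is a \emph{quasi-isometry} if, for some constants $\lambda\ge1$ and $\kappa\ge0$, every point of $Y$ is within distance $\kappa$ of $f(X)$ and
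\[
\lambda^{-1}d_X(x,x')-\kappa\le d_Y(f(x),f(x'))\le\lambda d_X(x,x')+\kappa\qquad(x,x'\in X).
\]
The \emph{intrinsic diameter} of a subset of $M$ is its diameter when distances are measured along paths inside the subset.

For piecewise linear (PL) topology we refer to~\cite{RS}. Complexes are simplicial and locally finite. We identify a simplex with its vertex set, write $\sigma\tau$ for the union of disjoint simplices, and write $*$ for the join of complexes. The \emph{facets} and \emph{ridges} of an $m$-dimensional complex are its simplices of dimension $m$ and $m-1$. Two facets are \emph{adjacent} if they share a ridge, and a set of facets is \emph{connected} if it is connected under adjacency.

By Whitehead's theorem~\cite{Whi}, every smooth manifold $M$ has a \emph{smooth triangulation}: a homeomorphism from a combinatorial manifold $K$ onto $M$ that is a smooth embedding on each simplex. We identify $K$ with $M$. This lets us speak of straight segments in simplices and of polygonal paths, whose lengths we always measure in $M$. The triangulation in Theorem~\ref{thm:sharp} will be a PL homeomorphism from a combinatorial manifold onto such a $K$, so its simplices are piecewise smooth.

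A \emph{stacked $m$-ball} is built from an $m$-simplex by repeatedly joining a new vertex to a boundary ridge. We use the following standard properties.
\begin{itemize}
\item It is a PL ball, and all its simplices of dimension at most $m-2$ lie in its boundary.
\item Its facets form a tree under adjacency. Every connected set of them is a stacked ball, from which the building process can be continued.
\item Its join with a simplex is a stacked ball.
\item It can be realised with straight simplices as a convex polytope in $\R^m$, by placing each new vertex just beyond the centre of its ridge.
\end{itemize}
In such a realisation, an interior ridge has its boundary in the boundary of the polytope. It is therefore a full hyperplane section of the polytope.

Let $T$ be a combinatorial $n$-manifold. An \emph{immersed ball} in $T$ is a triangulated PL $n$-ball $B$ with a simplicial map $\phi\colon B\to T$ that is injective on each simplex, such that no interior point of $B$ has the same image as another point of $B$. For example, take a finite connected set of facets and a spanning tree of its adjacency graph. Gluing disjoint copies of the facets along the ridges used by the tree gives an immersed stacked ball, which we call an \emph{unfolding}.

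We modify immersed balls by two \emph{moves}, each performed simultaneously in $B$ and in $T$.
\begin{itemize}
\item \emph{Coning.} Given a stacked $n$-ball $A\subseteq B$ on which $\phi$ is injective, replace $A$ by $w*\partial A$, where $w$ is a new vertex.
\item \emph{Flipping.} Given facets $Rp$ and $Rq$ of $B$ such that $\phi(p)$ and $\phi(q)$ are distinct and non-adjacent in $T$, replace them by $pq*\partial R$.
\end{itemize}
Each move replaces a ball by another with the same boundary. Every simplex it creates contains the new vertex or the new edge, so the results are again simplicial complexes. Only facets and ridges are removed. Hence \emph{no edge is ever lost when $n\ge3$}, and coning joins $w$ to every vertex of $A$.

A sequence of moves produces an immersed ball $\phi'\colon B'\to T'$ with $\partial B'=\partial B$. There are PL homeomorphisms $B'\to B$ fixing the boundary pointwise. Each of them induces a PL homeomorphism $T'\to T$ that is the identity outside the image of the interior of $B'$.

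The following lemma is the combinatorial part of the proof.

\begin{lemma}\label{lem:clique}
Let $n\ge3$ and let $\phi\colon B\to T$ be an immersed stacked $n$-ball. Let $B_0$ be the ball formed by a connected set of facets of $B$, and let $F_1,\dots,F_r$ be distinct ridges of $B_0$ lying in $\partial B$. Then some finite sequence of moves produces $\phi'\colon B'\to T'$ with the following properties, where $V$ consists of the vertices of $B_0$ and the interior vertices of $B'$.
\begin{enumerate}
\item[(a)] Every vertex of $\phi'(V)$ is adjacent in $T'$ to every other vertex of $\phi'(B')$. Every interior edge of $B'$ has an end in $V$.
\item[(b)] There are pairwise disjoint connected sets $\Q_1,\dots,\Q_r$ of facets of $B'$ such that $\Q_i$ includes the facet containing $F_i$. The vertices of each $\Q_i$ lie in $V$ and are mapped onto $\phi'(V)$. For $i\ne j$, some facet of $\Q_i$ is adjacent to some facet of $\Q_j$.
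\end{enumerate}
\end{lemma}

\begin{proof}
We keep the names $B,T,\phi,V$ for the current objects, so every new vertex joins $V$. We call the sets $\Q_i$ \emph{channels}. They start empty, and only facets with all their vertices in $V$ will be put into them.

\medskip\noindent\emph{Separating the ridges.}
For each $i$ in turn, set $E_i=F_i$ and do the following $n$ times. Cone the unique facet that contains $E_i$ and is not in a channel, with new vertex $t$. Put $E_it$ into $\Q_i$. Then update $E_i$ by replacing one of its remaining vertices from $F_i$ by $t$.

The other $n$ facets of each cone are pairwise adjacent, and they contain all the other ridges of the facet that was coned. So the facets outside the channels remain connected and cover all vertices of $B$. Those among them that lie inside the ball $B_0$ also remain connected, and their vertex set is $V$. At the end, $E_1,\dots,E_r$ are pairwise disjoint.

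\medskip\noindent\emph{Removing repeated vertices.}
For $2\le m\le n$, an \emph{$m$-configuration} consists of a simplex $\rho$ of $n-m$ new vertices, a stacked $m$-ball $A$ with pairwise disjoint boundary ridges $E_1,\dots,E_r$, and a simplicial map $\psi$ from $A$ to the link of $\rho$ in $B$, such that:
\begin{itemize}
\item $\psi$ is injective on each facet and maps distinct facets to distinct facets;
\item no facet of $\rho*\psi(A)$ is in a channel, and $\rho\,\psi(E_i)$ is a ridge of a facet of $\Q_i$;
\item $\phi$ maps the vertices of $\rho*\psi(A)$ onto the vertices of $\phi(B)$.
\end{itemize}
Unfolding the facets outside the channels gives an $n$-configuration with $\rho=\emptyset$. We choose its spanning tree and building order so that the facets inside $B_0$ come first.

We claim that in any configuration we can make $\phi\psi$ injective. Order the vertices of $A$ as they appear when $A$ is built. Let $v$ be the last vertex whose image under $\phi\psi$ equals that of an earlier vertex. All earlier neighbours of $v$ lie in the facet that introduced $v$, and no later vertex repeats an image. So $\phi\psi$ is injective on the star $A_v$ of $v$, which is a stacked ball.

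Cone $\rho*\psi(A_v)$ with new vertex $t$. If $v\in E_i$, put the facet $\rho\,t\,\psi(E_i)$ into $\Q_i$. Then redefine $\psi(v)=t$. For every facet $vR$ of $A_v$, the ridge $R$ lies in $\partial A_v$, so $\rho\,t\,\psi(R)$ is a facet of the cone. It differs from any facet just put into a channel, since it omits the old image of $v$. Thus we again have a configuration, with one repetition fewer. Iterating proves the claim.

Apply the claim to our $n$-configuration. Whenever $\phi\psi$ is injective, we identify $A$ with $\psi(A)$ and let $W$ be the vertex set of $\rho*A$. The first occurrence of each image was retained, so our choice of order gives the following property.
\begin{equation}\label{eq:W}
\text{$\phi$ maps $W$ bijectively onto the vertices of $\phi(B)$, and $\phi(V\cap W)=\phi(V)$.}
\end{equation}
From now on, $W$ changes only by gaining each new vertex, so \eqref{eq:W} remains true.

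\medskip\noindent\emph{Descending to a cycle.}
Suppose that we have an $m$-configuration with $\phi\psi$ injective. Cone $\rho*A$ with new vertex $w$, and put $\rho wE_i$ into $\Q_i$ for each $i$. The link of $\rho w$ is now the sphere $\partial A$, which contains every vertex of $A$.

Suppose that $m\ge3$. Removing the interiors of the disjoint facets $E_i$ from $\partial A$ leaves a connected manifold containing all vertices and ridges of $\partial A$. Unfold its facets. For each $i$, choose an $(m-2)$-dimensional face of $E_i$ and take its copy in the unfolding as the new $E_i$. With $\rho w$ in place of $\rho$, this is an $(m-1)$-configuration. Remove its repeated vertices and continue.

When $m=2$, we stop after coning. Put $\sigma=\rho w$ and $C=\partial A$. The link of $\sigma$ is the cycle $C$, and $W$ consists of the vertices of $\sigma$ and $C$. The $E_i$ are pairwise disjoint edges of $C$ with ends in $V$, which we call \emph{marked}. Of the facets containing $\sigma$, precisely the facets $\sigma E_i$ are in channels. Write $\sigma=\alpha ab$, where $b=w$ and $|\alpha|=n-3$.

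\medskip\noindent\emph{Reordering the cycle.}
The simplex $\alpha$ and the marked edges now stay fixed, while $a$, $b$ and $C$ change.

Call a facet $\alpha xyE_i$ of $\Q_i$ \emph{splittable} if $\Q_i$ is connected without using any ridge of this facet other than $\alpha xE_i$ and $\alpha yE_i$. Initially $\sigma E_i$ is splittable. Whenever a ball coned below contains a facet of a channel, that facet will be splittable, and these two ridges will lie in the boundary of the ball. We then replace the facet in its channel by
\[
\alpha xtE_i\quad\text{and}\quad\alpha ytE_i,
\]
where $t$ is the new vertex. These facets share the ridge $\alpha tE_i$. So the channel stays connected, loses no vertex and gains $t$, and both new facets are splittable.

We use two operations.

\emph{Doubling.} Delete an unmarked edge from $C$ to obtain a path $P=p_1\dots p_k$. Cone $\sigma*P$ with new vertex $w$. The link of $\alpha aw$ is the cycle $b,p_1,\dots,p_k$, and we take this simplex and cycle as the new $\sigma$ and $C$. We call the facets of $\alpha bw*P$ \emph{spare}. Those in channels are exactly the facets $\alpha bwE_i$.

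\emph{Reversing.} Let $p_kp_1$ and $p_{j-1}p_j$ be unmarked edges of $C$, where $2\le j\le k$. First cone $\sigma*P$ with new vertex $w$, as above. The complex
\[
O=\bigl(a*(p_1\dots p_j)\bigr)\cup\bigl(b*(p_{j-1}\dots p_k)\bigr),
\]
in which the inner brackets denote subpaths of $P$, is a stacked 2-ball with every marked edge on its boundary. Cone $\alpha w*O$ with new vertex $w'$. We take $\alpha ww'$ as the new $\sigma$. Its link is the cycle
\[
\partial O\;=\;a,\;p_1,\dots,p_{j-1},\;b,\;p_k,p_{k-1},\dots,p_j.
\]

After either operation, $W$ again consists of the vertices of $\sigma$ and $C$, all vertices of $\sigma$ are new, and vertices that were on $C$ are still on $C$. The facets $\sigma E_i$ are splittable, and no other facet containing $\sigma$ is in a channel. Each vertex created is joined to all of $W$ and enters every channel.

Now let $p,q$ be distinct vertices of $C$ that do not form a marked edge. We can arrange that $C$ contains a path $p,c,q$ of two unmarked edges with $c\in V$. To see this, orient $C$ so that the edge entering $p$ is unmarked. If the edge entering $q$ is marked, reverse at the two unmarked edges on either side of it. This turns the marked edge around relative to the rest of the cycle, after which the edges entering $p$ and $q$ are both unmarked. Reversing at these two edges, with $p_1=p$ and $p_j=q$, gives the required path.

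Follow this by doubling at one of the edges $p_{j-1}b$, $bp_k$ of the displayed cycle. Among the spare facets we obtain
\begin{equation}\label{eq:spare}
\beta pc,\qquad \beta cq,\qquad \beta E_1,\dots,\beta E_r,
\end{equation}
for some simplex $\beta$ of $n-1$ new vertices. The first two are in no channel, and $\beta E_i\in\Q_i$. None of them contains the current $\sigma$. Later operations take place inside the star of $\sigma$, so they do not affect these facets.

\medskip\noindent\emph{Completing the graph and the channels.}
Let $W_0$ be the set $W$ at the end of the descent. Consider each pair $p\in V\cap W_0$, $q\in W_0$ whose images are distinct and still non-adjacent. Both lie on $C$, since the vertices of $\sigma$ are adjacent to all other vertices of $W$. Produce the facets \eqref{eq:spare} and flip the first two. This adds the edge $pq$.

Next consider each $i$ and each $q\in V\cap W_0$ outside $\sigma E_i$. Take an end $p$ of $E_i$, produce the facets \eqref{eq:spare}, and put the first two into $\Q_i$. They attach to $\Q_i$ through $\beta E_i$, so $\Q_i$ stays connected and now contains $q$, while $\sigma E_i$ stays splittable. When $q\in E_j$, the facet $\beta cq$ of $\Q_i$ is adjacent to the facet $\beta E_j$ of $\Q_j$.

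These are finitely many tasks. The vertices created while performing them need no further attention, since each is adjacent to all other vertices of $W$ and lies in every channel. By \eqref{eq:W}, we obtain (b) and the first assertion of (a). Finally, the original ball had no interior edge, and every edge we created has an end in $V$.
\end{proof}

To control the shapes of the new simplices, we use one more operation. Let $c*Z$ be a simplicial cone. For $\mu\ge1$, let $f_\mu$ be the homeomorphism of the cone that multiplies the barycentric coordinate of $c$ by $\mu$ and then renormalises. It fixes $Z$, and $f_\mu(y)\to c$ as $\mu\to\infty$ for every $y\notin Z$. On each simplex of the cone it is a projective map, so it takes straight simplices to straight simplices.

Suppose that $h$ is a PL homeomorphism onto the cone. Choose a subdivision $S$ of its domain such that $h$ maps each simplex of $S$ linearly into a simplex of the cone. The map that agrees with $f_\mu h$ on the vertices of $S$ and is linear on its simplices is again a PL homeomorphism. It takes each simplex $\tau$ of $S$ onto $f_\mu h(\tau)$ and agrees with $h$ over $Z$. We say that it is obtained by \emph{squeezing} $h$ towards $c$.

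\begin{lemma}\label{lem:place}
In the setting of Lemma~\ref{lem:clique}, realise $B$ as a convex polytope. There is a PL homeomorphism $h\colon B'\to B$, fixing the boundary pointwise, with the following properties.
\begin{enumerate}
\item[(a)] Every simplex with all its vertices in $V$ is mapped into $B_0$.
\item[(b)] For every simplex $\tau$ of $B'$ not contained in $\partial B$, the set $h(\tau)$ contains a connected polyhedron lying in the interior of $B_0$, called its \emph{core}. Every point of $h(\tau)$ is joined to the core by a straight segment in $h(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Interior ridges of $B$ are hyperplane sections, so $B_0$ is convex. Choose $c$ in its interior and regard $B$ as the cone $c*\partial B$. Take any PL homeomorphism $B'\to B$ fixing the boundary, with a subdivision $S$ as above. After a barycentric subdivision, every simplex of $S$ with all its vertices in $\partial B$ lies in $\partial B$. Squeeze towards $c$ until every interior vertex of $S$ is mapped into the interior of $B_0$, and call the result $h$.

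Suppose that all vertices of $\tau$ are in $V$. Then $\tau\cap\partial B$ is a union of simplices of $B$ spanned by vertices of $B_0$, so it lies in $B_0$. Thus every vertex of $S$ in $\tau$ is mapped into $B_0$, and (a) follows by convexity.

For (b), take the image of the subcomplex of $S$ in $\tau$ spanned by the vertices outside $\partial B$. It lies in the interior of $B_0$ by convexity. This subcomplex is a deformation retract of $\tau\setminus\partial B$, which is connected because it contains the relative interior of $\tau$. Every point of $\tau$ lies in a simplex of $S$ in $\tau$ of dimension $\dim\tau$. That simplex has a vertex outside $\partial B$, which provides the required segment.
\end{proof}

For the rest of this section, fix $M$ and $\epsilon$ as in Theorem~\ref{thm:sharp}, with $\epsilon\le1$. Fix a point $o\in M$ and put
\[
\eta(p)=\frac{\epsilon}{1000}\,2^{-d(o,p)}.
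\]
We will repeatedly use that $\eta(p)\le4\eta(q)$ when $d(p,q)\le2$. Our starting point is a smooth triangulation whose length metric is locally very accurate.

\begin{lemma}\label{lem:length}
There is a smooth triangulation $K$ of $M$ with the following properties.
\begin{enumerate}
\item[(a)] Every straight segment in a simplex containing a point $p$ has length at most $\eta(p)$.
\item[(b)] Any two vertices $u,v$ with $d(u,v)\le2$ are joined in the 1-skeleton by a path of length at most $d(u,v)+\eta(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\eta/(10n+12)$. Subdivide a smooth triangulation to obtain $K_0$ satisfying (a) with $\delta$ in place of $\eta$. For every two vertices $x,y$ of $K_0$ with $d(x,y)\le3$, choose a polygonal path between them of length at most $d(x,y)+\min(\delta(x),\delta(y))$. To find one, move the ends slightly into the interiors of facets, join the new ends by a nearly shortest smooth path transverse to the simplices, and inscribe a fine polygon. As $M$ is complete, only finitely many of these paths meet any bounded set.

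For each segment of each path, choose finitely many affine functions on a simplex containing it whose zero sets cut out its line and its ends. Extend each function linearly over $K_0$ by giving it the value zero at all other vertices. The signs of these functions define a locally finite subdivision of $K_0$ into convex cells. Its 1-skeleton contains the chosen paths. Let $K$ be its barycentric subdivision. Clearly (a) holds.

In each simplex $\sigma$ of $K_0$, the cells are those of a hyperplane arrangement. If $\dim\sigma\ge1$, a vertex of this arrangement in the relative interior of $\sigma$ lies on a line of the arrangement. Following this line leads along the 1-skeleton to a vertex in a proper face of $\sigma$. Hence every vertex $u$ of $K$ is joined in the 1-skeleton to a vertex $u_0$ of $K_0$ by at most $n+1$ straight segments, all in one simplex of $K_0$ containing $u$.

If $d(u,v)\le2$, these paths from $u$ and $v$ have total length at most $5(n+1)\delta(u)$. So $d(u_0,v_0)\le d(u,v)+5(n+1)\delta(u)\le3$. Adding the chosen path from $u_0$ to $v_0$, and using $\delta(u_0)\le2\delta(u)$, gives total length at most $d(u,v)+(10n+12)\delta(u)$.
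\end{proof}

We now apply Lemma~\ref{lem:clique} twice at each vertex of $K$. The first application allows many routes to pass near that vertex without sharing facets. The second uses the routes to add the long edges.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $K$ from Lemma~\ref{lem:length} and let $K'$ be its barycentric subdivision. For each vertex $x$ of $K$, call its closed star $D(x)$ in $K'$ a \emph{room}. The rooms are balls with disjoint interiors, and they cover $M$. Each $D(x)$ is a cone with apex $x$, and its points are within distance $\eta(x)$ of $x$. We call the boundaries of the rooms \emph{walls}.

Enumerate the vertices of $K$, and write $x<z$ if $x$ comes before $z$. Call distinct vertices $x,z$ \emph{close} if
\[
d(x,z)\le1+\eta(x)+\eta(z).
\]
For each close pair $x<z$, use Lemma~\ref{lem:length} to choose a path $P_{xz}$ in the 1-skeleton of $K$, with distinct vertices $x=y_0,\dots,y_k=z$ and length at most $1+6\eta(z)$. Each room meets only finitely many of these paths.

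The intersection $D(y_{i-1})\cap D(y_i)$ is an $(n-1)$-ball containing the midpoint of the edge $y_{i-1}y_i$. In a sufficiently fine locally finite subdivision $L$ of $K'$, choose a ridge $g_i$ in this intersection, called a \emph{gate} of $P_{xz}$. We choose all gates of all paths to be distinct, and so that the boundary of each room has a ridge that is not a gate. We also choose them so near the midpoints that, for any points $q_i\in g_i$,
\begin{equation}\label{eq:gates}
\text{the polygonal path $y_0,q_1,y_1,\dots,q_k,y_k$ has length at most $1+7\eta(z)$.}
\end{equation}

We modify $L$ in two rounds. After each application of Lemma~\ref{lem:clique}, we place the new complex in $M$ using the homeomorphism of Lemma~\ref{lem:place}. Existing vertices and edges stay where they are, since a stacked $n$-ball has none in its interior.

\medskip\noindent\emph{First round.}
For each vertex $y$ of $K$, unfold the facets in $D(y)$ and apply Lemma~\ref{lem:clique} with $B_0=B$. As the ridges $F_i$, take all gates in $\partial D(y)$ and one further ridge of $\partial D(y)$. We obtain a channel $\Q_{y,g}$ for each such gate $g$, and one further channel $\cH_y$. They all lie in $D(y)$, any two of them contain adjacent facets, and $\cH_y$ contains every vertex in $D(y)$.

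For a close pair $x<z$, let the \emph{route} $\cR_{xz}$ be the union of the channels
\[
\Q_{y_0,g_1},\ \Q_{y_1,g_1},\ \Q_{y_1,g_2},\ \Q_{y_2,g_2},\ \dots,\ \Q_{y_k,g_k}.
\]
Consecutive channels in this list contain adjacent facets, alternately across a gate and inside a room. The first is similarly adjacent to $\cH_x$, and the last to $\cH_z$. Fix a ridge $F_{xz}$ between $\cH_x$ and the first channel. The routes and the sets $\cH_y$ are pairwise disjoint sets of facets.

\medskip\noindent\emph{Second round.}
We treat the vertices of $K$ in order. The step at $x$ will produce a clique $V_x$ of vertices lying in $D(x)$. For each close $z>x$, it will also produce a connected set $\Q_{xz}$ of facets in $D(x)$, with vertex set $V_x$, adjacent to $\cR_{xz}$ across $F_{xz}$.

The step at $z$ modifies the facets in
\[
\cH_z\;\cup\bigcup_{\substack{x<z\\ x\text{ close to }z}}(\cR_{xz}\cup\Q_{xz}).
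\]
By disjointness, none of these sets has been changed since it was produced. Choose a spanning tree in each constituent channel. For each $x$, join these trees in a chain from $\Q_{xz}$, along the route, to $\cH_z$, using the adjacencies above. Let $B$ be the resulting unfolding, and let $B_0$ be the part coming from $\cH_z$.

Apply Lemma~\ref{lem:clique} with the ridges $F_{zz'}$, for all close $z'>z$. Let $V_z=\phi'(V)$, and let the $\Q_{zz'}$ be the resulting channels. By Lemma~\ref{lem:place}(a), they lie in $D(z)$, as does $V_z$. By Lemma~\ref{lem:clique}(a), the set $V_z$ is a clique, and so is $V_x\cup V_z$ for every close $x<z$. This completes the step.

Each room is affected by finitely many steps. We therefore obtain a locally finite triangulation $T$ of $M$. Every vertex of $T$ belongs to some $V_x$, each $V_x$ is a non-empty subset of $D(x)$, and
\begin{equation}\label{eq:cliques}
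\text{$V_x\cup V_z$ is a clique whenever $x$ and $z$ are equal or close.}
\end{equation}

\medskip\noindent\emph{Lengths and diameters.}
Finally, we squeeze each room $D(x)$ towards $x$, with a parameter $\mu_x$ to be chosen. The maps $f_{\mu_x}$ fix the walls, so they combine into a homeomorphism $f$ of $M$ that preserves each room.

Define the \emph{weight} of a polygonal path $\gamma$ to be the limit of the length of $f(\gamma)$ as the parameters of the rooms it meets tend to infinity. The limit exists because $f$ takes segments in simplices of $K'$ to segments, and their ends converge. A path in the interior of a room has weight zero. A path that starts at $q\in\partial D(x)$ and otherwise lies in the interior of $D(x)$ has weight equal to the length of the segment $qx$. This is at most $\eta(x)$.

A simplex of $L$ that was never modified remains a straight simplex inside a room, so it satisfies the bounds below by Lemma~\ref{lem:length}(a). Any other simplex $\tau$ of $T$ was last placed in some step of one of the two rounds, say at $z$, as a simplex not contained in $\partial B$. In that step, the only interior points of $B$ mapped into walls are those of the gates used by the unfolding. (In the first round there are none.) In particular, the core of $\tau$ lies in the interior of $D(z)$. Fix a point $c_\tau$ in it.

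By Lemma~\ref{lem:place}(b), any point of $\tau$ can be joined to $c_\tau$ inside $\tau$ by following the image of a straight segment in the polytope $B$, and then a path in the core. Apart from its starting point, the segment lies in the interior of $B$. It crosses exactly those interior ridges that separate its ends, once each. So its image passes in order through the rooms of a final portion of one path $P_{xz}$, crossing the walls only at gates, or else it stays in $D(z)$. If it starts on a wall, this contributes at most $4\eta(z)$ to the weight. By \eqref{eq:gates}, the whole path has weight at most
\[
1+11\eta(z).
\]
If $\tau$ is an edge, one of its ends lies in $B_0$, by Lemmas~\ref{lem:clique}(a) and~\ref{lem:place}(a). The path from that end crosses no gate and has weight at most $\eta(z)$. So the edge has weight at most $1+12\eta(z)$.

Fix a subdivision $S$ of $T$ whose simplices are mapped linearly into simplices of $K'$. For each $\tau$ as above and each vertex of $S$ in $\tau$, fix one of these paths to $c_\tau$. Each room meets only finitely many of the fixed paths and edges of $T$, and each of those meets finitely many rooms. We can therefore choose all the $\mu_x$ so large that the image of each has length at most $1+13\eta(z)$, for the corresponding $z$. Let $G$ be the 1-skeleton of the squeezed triangulation.

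Every point of $f(\tau)$ is joined inside $f(\tau)$ to the image of a vertex of $S$ by a segment of length at most $\epsilon/1000$. So $f(\tau)$ has intrinsic diameter at most $2+28\epsilon/1000$. An edge placed in a step at $z$ has an end in $D(z)$, so both its ends are within distance 2 of $z$. Consequently,
\begin{equation}\label{eq:edges}
\text{every edge of $G$ with an end $v$ has length at most $1+52\eta(v)<1+\epsilon$.}
\end{equation}
Every room contains a vertex, so every point of $M$ is within distance $\epsilon$ of a vertex.

\medskip\noindent\emph{Distances.}
Let $u,v$ be distinct vertices of $G$ and put $k=\lceil d(u,v)\rceil$. Along a minimising geodesic, choose points $u=p_0,\dots,p_k=v$ with consecutive distances at most 1. Choose vertices $x_i$ of $K$ with $p_i\in D(x_i)$, such that $u\in V_{x_0}$ and $v\in V_{x_k}$. Consecutive $x_i$ are equal or close. Taking one vertex from each $V_{x_i}$ and using \eqref{eq:cliques} gives $d_G(u,v)\le k$.

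For the other inequality, let $v_0,\dots,v_m$ be a path from $u$ to $v$ in $G$ with $m=d_G(u,v)$. For each integer $j\ge0$, any two vertices within distance $j+1$ of $o$ are at most $2j+2$ apart in $G$, by the bound just proved. As our path is shortest, it contains at most $2j+3$ such vertices. Hence
\[
\sum_{i=0}^m\eta(v_i)\le\frac{\epsilon}{1000}\sum_{j\ge0}(2j+3)2^{-j}=\frac{\epsilon}{100}.
\]
Summing \eqref{eq:edges} along the path gives $d(u,v)\le m+52\epsilon/100<d_G(u,v)+\epsilon$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $\epsilon\le1$, Theorem~\ref{thm:sharp} gives $|d_G-d|<1$ on all pairs of vertices. The degrees in $G$ can be very large. Neither the error nor the lack of a degree bound can be improved, even when $M$ is diffeomorphic to $\R^n$ and has a uniform net.

\begin{proposition}\label{prop:example}
For every $n\ge3$ there is a complete Riemannian metric on $\R^n$, with a uniform net, that has the following property. Every triangulation whose simplices have bounded diameter contains, for every positive integer $k$, a set of $k$ vertices with pairwise distances at most $1/k$.
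\end{proposition}

\begin{proof}
For each integer $g\ge1$, take a smooth regular neighbourhood in $\R^n$ of a wedge of $g$ circles. Its boundary $\Sigma_g$ is connected and has first Betti number at least $g$. Scale it so that both the neighbourhood and $\Sigma_g$ have intrinsic diameter at most $2^{-g}$, and translate it to contain $(10g,0,\dots,0)$. Cut $\R^n$ along each $\Sigma_g$, insert the Riemannian product $\Sigma_g\times[0,g]$, and smooth the metric near the cuts. The result is complete and diffeomorphic to $\R^n$. It is quasi-isometric to the grid $\mathbb Z^n$ with a path of length $g$ attached at $(10g,0,\dots,0)$ for each $g$, so it has a uniform net.

Consider a triangulation whose simplices have diameter at most $D$, and let $g>2D+2$. The simplices meeting the slice $\Sigma_g\times\{g/2\}$, together with their faces, form a finite complex contained in $\Sigma_g\times[g/2-D,g/2+D]$. This complex contains the slice and retracts onto it. So it has first Betti number at least $g$, hence at least $g$ edges and at least $\sqrt g$ vertices. For large $g$, the pigeonhole principle applied to the second coordinate gives the required $k$ vertices.
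\end{proof}

For any such triangulation, the supremum of $d_G-d$ over pairs of vertices is at least 1. If the inclusion of $(G,d_G)$ is a quasi-isometry, then the $k$ vertices lie in a ball of $G$ whose radius is independent of $k$, so $G$ has unbounded degree.

The simplices in Lemma~\ref{lem:length} are smooth, whereas those in Theorem~\ref{thm:sharp} are only piecewise smooth. We do not know whether Theorem~\ref{thm:sharp} holds for smooth triangulations, or whether its edges can all be taken to be minimising geodesics.

{\small
\begin{thebibliography}{99}

\bibitem{Bow} B.~H. Bowditch, \emph{Bilipschitz triangulations of Riemannian manifolds}, preprint, 2020.

\bibitem{DavString} J.~Davies, \emph{String graphs are quasi-isometric to planar graphs}, arXiv:2510.19602, 2025.

\bibitem{DavSurf} J.~Davies, \emph{Surfaces without quasi-isometric simplicial triangulations}, arXiv:2603.26652, 2026.

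\bibitem{FO} S.~C. Ferry and B.~L. Okun, \emph{Approximating topological metrics by Riemannian metrics}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1865--1872.

\bibitem{GV} A.~Georgakopoulos and F.~Vigolo, \emph{Triangulating surfaces quasi-isometrically}, arXiv:2603.21189, 2026.

\bibitem{Mai} S.~Maillot, \emph{Quasi-isometries of groups, graphs and surfaces}, Comment. Math. Helv. \textbf{76} (2001), 29--60.

\bibitem{NR} D.~Ntalampekos and M.~Romney, \emph{Polyhedral approximation of metric surfaces and applications to uniformization}, Duke Math. J. \textbf{172} (2023), 1673--1734.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Sar} K.~S. Sarkaria, \emph{On neighbourly triangulations}, Trans. Amer. Math. Soc. \textbf{277} (1983), 213--239.

\bibitem{Swa} E.~Swartz, \emph{Face enumeration---from spheres to manifolds}, J. Eur. Math. Soc. \textbf{11} (2009), 449--485.

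\bibitem{Wal} D.~W. Walkup, \emph{The lower bound conjecture for 3- and 4-manifolds}, Acta Math. \textbf{125} (1970), 75--107.

\bibitem{Whi} J.~H.~C. Whitehead, \emph{On $C^1$-complexes}, Ann. of Math. (2) \textbf{41} (1940), 809--824.

\end{thebibliography}}

\end{document}
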